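\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Infinite isoperimetric clusters]{Existence and boundedness of infinite isoperimetric clusters via a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

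\begin{document}

\begin{abstract}
We prove that in $\R^n$, $n\ge 2$, there is a cluster of minimal perimeter with any prescribed sequence of volumes $m_j$ such that $\sum_j m_j^{(n-1)/n}<\infty$, that is, whenever there is a competitor of finite perimeter. For infinitely many regions this was known in the plane, while in higher dimensions only generalized minimizers, spread over countably many copies of the space, were available. Every minimizer is bounded, its regions are open, and its perimeter is the Hausdorff measure of its topological boundary. The same holds in hyperbolic spaces, in Heisenberg groups, and in every noncompact Riemannian manifold of dimension two or three with a cocompact isometry group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cluster} in $\R^n$ is a sequence $\vec E=(E_1,E_2,\dots)$ of essentially disjoint Borel sets of finite measure, called regions. Its masses and its perimeter are
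\[
\vec m(\vec E):=\big(\mathcal L^n(E_j)\big)_{j\ge1},\qquad
P(\vec E):=\frac12\sum_{j\ge 0}P(E_j),
\]
where $E_0:=\R^n\setminus\bigcup_{j\ge1}E_j$ is the exterior. The cluster is \emph{minimal}, or \emph{isoperimetric}, if no cluster with the same masses has smaller perimeter.

For finitely many regions, minimal clusters exist and are bounded by a theorem of Almgren~\cite{Alm}; see also~\cite{Maggi}, and~\cite{Morgan,Resende} for Riemannian manifolds. Isoperimetric sets in Carnot groups were obtained in~\cite{LeoRig}. For infinitely many regions, Novaga, Paolini, Stepanov and Tortorelli~\cite{NPST1} proved, in a large class of homogeneous spaces, the existence of minimal \emph{generalized} clusters. These live in an ``album'' of countably many copies of the space, the ``pages''. In~\cite{NPST2} the same authors found a true minimizer in $\R^2$ whenever $\sum_j\sqrt{m_j}<\infty$. It is bounded, and its boundary is connected and has length $P(\vec E)$. Their proof uses the bound of the diameter of a connected set by its length, together with Go\l\c ab's theorem, and is therefore confined to the plane. To our knowledge, existence has remained open for every $n\ge3$.

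To collect the pages of an album in one copy of the space one would like to know that they are bounded. For finitely many regions one discards a remote part of the cluster and restores the lost volumes at a cost linear in them. For infinitely many regions the constants in this estimate degenerate. The remote part may be a foam of entire tiny regions, and rebuilding it may cost as much as was saved by discarding it.

Here we move such a part rigidly instead of discarding it. We place it across a flat piece of the interface between two fixed regions, so that a portion of this interface disappears and at most three volumes need correction. Minimality then gives a trace inequality for the complement of each region. The main step of the proof is that a set satisfying this inequality on all hyperplanes cannot have small density. It follows that minimal generalized clusters have finitely many pages, all bounded. Hence minimal clusters exist in $\R^n$ under the sole condition $\sum_j m_j^{(n-1)/n}<\infty$, which is necessary for the perimeter to be finite. Moreover, \emph{every} minimizer is bounded, has open regions, and satisfies $P(\vec E)=\HH^{n-1}(\partial\vec E)$ (Theorem~\ref{th:main}). The proof also covers the hyperbolic and Heisenberg examples of~\cite{NPST1} with their canonical perimeters, and all smooth periodic metrics in dimension three. It does not cover anisotropic norms (Remark~\ref{rm:limits}).

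The last step of the density bound is a variant of Allard's strong constancy lemma~\cite{Allard}, as used by De Philippis and Rindler~\cite{DPR}; see~\cite{DMMPR} for Carnot groups and~\cite{BateWeigt} for a quantitative form. Adding one independent direction at a time is an idea familiar from the theory of Alberti representations~\cite{Bate}. Our measures are absolutely continuous, and may even converge weakly to the Lebesgue measure, so the structure theorem of~\cite{DPR} does not apply directly. An extreme point argument bridges this gap.

Section~\ref{sec:notation} describes the spaces we consider. Section~\ref{sec:sets} contains the density bound, which does not involve clusters. The trace inequality is proved in Section~\ref{sec:surgery} and the main theorem in Section~\ref{sec:exist}. Examples are given in Section~\ref{sec:examples}, and the appendix collects three lemmata of a standard nature.

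\section{Notation and preliminaries}\label{sec:notation}

Throughout the paper $(X,d,\mu)$ is one of the following spaces:
\begin{itemize}
\item[(a)] a Euclidean space or a rank one symmetric space of noncompact type, of dimension $Q\ge2$;
\item[(b)] a Carnot group of step two and homogeneous dimension $Q$, with a scalar product on the first layer, such that the isometric automorphisms act transitively on the unit sphere of this layer;
\item[(c)] a smooth, complete, connected, noncompact Riemannian manifold of dimension $Q\in\{2,3\}$ whose isometry group acts cocompactly.
\end{itemize}
The distance $d$, the measure $\mu$, the gradient $\nabla$ and the perimeter measure $P(E,\cdot)$ are the Riemannian ones in cases (a) and (c). In case (b) they are the Carnot--Carath\'eodory distance, the Haar measure, and the horizontal gradient and perimeter. In case (c) we scale the metric so that the injectivity radius exceeds $2$. Balls $B_r(x)$ are open, and $C$ denotes constants which may change from line to line.

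The \emph{model group} $\GG$ is $\R^Q$ in cases (a) and (c), and is $X$ in case (b). It has Haar measure $|\cdot|$, dilations $\delta_r$, balls $B_r:=B_r(0)$, and an orthonormal frame $Z_1,\dots,Z_q$ of left invariant horizontal fields. For a unit vector $e\in\R^q$ let $h_e\colon\GG\to\R$ be the homomorphism with $\nabla h_e=e$. Define $\Phi_{x,r}\colon B_1\to B_r(x)$, $r\le1$, by $\Phi_{x,r}(y):=x\,\delta_ry$ in case (b), and otherwise by $\Phi_{x,r}(y):=\exp_x(ry)$, using an orthonormal frame at $x$. This map multiplies lengths, measures and perimeters by $r$, $r^Q$ and $r^{Q-1}$, up to factors $1+O(r)$ uniform in $x$. The local half-spaces and hyperplanes of $X$ are
\[
H(x,e):=\Phi_{x,1}(B_1\cap\{h_e<0\}),\qquad \Pi(x,e):=\Phi_{x,1}(B_1\cap\{h_e=0\}).
\]

Let $E^{(t)}$ be the set of points where $E$ has density $t$, and let $\partial^*E:=X\setminus(E^{(0)}\cup E^{(1)})$. The following facts hold, with $\HH$ a suitable constant multiple of the $(Q-1)$-dimensional spherical Hausdorff measure.
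\begin{itemize}
\item (structure) If $P(E)<\infty$, then $P(E,A)=\HH(A\cap\partial^*E)$ for Borel $A$. For $\HH$-a.e.\ $x\in\partial^*E$ there is an $e$ with $\mu(B_r(x)\cap(E\triangle H(x,e)))=o(r^Q)$; in particular $x\in E^{(1/2)}$.
\item (coarea) For Lipschitz $u$ and Borel $f\ge0$ one has $\int f|\nabla u|\,d\mu=\int_\R\int f\,dP(\{u>s\},\cdot)\,ds$.
\item (isoperimetry) If $B$ is a ball of radius $r\le1$, then $P(B)\le Cr^{Q-1}$ and $\min\{\mu(E\cap B),\mu(B\setminus E)\}^{1-1/Q}\le CP(E,B)$.
\item (compactness) Sequences of sets with bounded perimeters are precompact in $L^1_\loc(\mu)$, and the perimeter in an open set is lower semicontinuous.
\end{itemize}
In the Riemannian cases these are classical~\cite{AFP,Maggi}. For case (b) see~\cite{Amb,FSSC,GN}. There the density of the perimeter with respect to the spherical measure depends only on the horizontal normal~\cite{Magnani}, so it is constant by the transitivity assumption.

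\begin{lemma}[transport]\label{lm:transport}
Let $r>0$ be small, depending only on $X$. For all $x,z,e,e'$ there is a measure preserving diffeomorphism $g$ of $B_r(x)$ onto an open subset of $B_{2r}(z)$ such that $g^{-1}(\Pi(z,e'))=\Pi(x,e)\cap B_r(x)$. In cases {\rm(a)} and {\rm(b)} it is an isometry. In case {\rm(c)} it distorts lengths by a factor $1+O(r^2)$.
\end{lemma}

\begin{proof}
In cases (a) and (b) the isometries act transitively on unit (horizontal) vectors. In case (c) take normal coordinates $y=(y_1,y')$ at $x$ whose first axis is $e$. The density $\varrho$ of $\mu$ satisfies $\varrho=1+O(|y|^2)$ and $D\varrho=O(|y|)$. The new coordinates $(\int_0^{y_1}\varrho(s,y')\,ds,\,y')$ therefore send $\mu$ to the Lebesgue measure and $\Pi(x,e)$ into $\{y_1=0\}$, and distort lengths by $1+O(|y|^2)$. Compose this chart with the inverse of the analogous chart at $z$.
\end{proof}

Clusters in $X$ are defined as in the Introduction. Following~\cite{NPST1}, a \emph{generalized cluster} is a cluster in $X^\infty:=\Z\times X$, where distinct pages $\{i\}\times X$ are at infinite distance, and measures and perimeters are summed over the pages. It is \emph{minimal} if it has least perimeter among generalized clusters with the same masses. A page is \emph{blank} if it is essentially contained in $E_0$. By renumbering we may always assume that infinitely many pages are blank.

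If $E\subset X^\infty$ has finite measure, then
\begin{equation}\label{eq:isop}
\min\{\mu(E),1\}^{1-1/Q}\le CP(E).
\end{equation}
Indeed, if $E$ fills at most half of each unit ball, we sum the local inequalities over a cover with bounded overlap. Otherwise, pages being connected and unbounded, $E$ fills exactly half of some unit ball. Thus the masses of a generalized cluster of finite perimeter satisfy
\begin{equation}\label{eq:sum}
\sum_{j\ge1}m_j^{1-1/Q}<\infty .
\end{equation}
Conversely, under~\eqref{eq:sum} disjoint balls give a cluster of finite perimeter in $X$.

We write $\Sigma(\vec E):=\bigcup_{j\ge0}\partial^*E_j$ and $\Sigma_{ab}:=\partial^*E_a\cap\partial^*E_b$. Two indices $a\ne b$ are \emph{adjacent} if $\HH(\Sigma_{ab})>0$. If each $E_j$, $j\ge0$, has finite perimeter, then $\HH$-a.e.\ point lies in at most two sets $\partial^*E_j$, so $P(\vec E)\le\HH(\Sigma(\vec E))$. Equality holds by Lemma~\ref{lm:partition}.

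\section{A density bound for stable sets}\label{sec:sets}

In this section we work in $\GG$. A \emph{slab of width $w$} is a set $\{t<h_e<t+w\}$.

\begin{definition}[stable sets]
A Borel set $V\subset B_1$ is \emph{$\eps$-stable} if
\begin{equation}\label{eq:stable}
\int_{V\cap S}|u|\le 3w\int_V|\nabla u|+\eps\rho^Q\sup|u|
\end{equation}
for every ball $B_\rho(y)\subset B_1$, every $u\in C_c^\infty(B_\rho(y))$ and every slab $S$ of any width $w>0$.
\end{definition}

If $V$ is $\eps$-stable and $B_\rho(y)\subset B_1$, then the \emph{rescaling} $\delta_{1/\rho}(y^{-1}V)\cap B_1$ of $V$ from this ball is also $\eps$-stable.

\begin{theorem}[density of stable sets]\label{th:stable}
There are $\theta\in(0,|B_1|)$ and $\eps>0$, depending only on $\GG$, such that no $\eps$-stable set satisfies both $|V|=\theta$ and $|V\cap B_{1/2}|\ge2^{-Q}\theta$.
\end{theorem}

\begin{proof}
Put $\nu_V:=|V|^{-1}\mathbf 1_V\,dx$. Weak convergence of measures is understood in duality with $C_0(B_1)$. Call a sequence of sets $V_k\subset B_1$ \emph{thin} if
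\[
0<|V_k|\to0,\qquad V_k\text{ is $\eps_k$-stable with }\eps_k=o(|V_k|),\qquad \nu_k:=\nu_{V_k}\rightharpoonup\nu\ne0 .
\]
If the theorem fails, the choices $\theta=1/k$, $\eps=1/k^2$ give, up to a subsequence, a thin sequence. We assume that a thin sequence exists and derive a contradiction.

A \emph{$j$-field} is a Borel map $T\colon B_1\to\R^{q\times j}$ whose columns have norm at most one. For a measure $\nu$ we let $\dive(T\nu)$ be the row of distributions $\sum_pZ_p(T_{pl}\nu)$, $l=1,\dots,j$, and we let $\|\cdot\|$ be the total variation in $B_1$. A \emph{$j$-flow with limit $T$} along a thin sequence is a sequence of $j$-fields $T_k$ such that
\[
\sup_k\|\dive(T_k\nu_k)\|<\infty,\qquad T_k\nu_k\rightharpoonup T\nu .
\]
The second condition can always be achieved, for some $j$-field $T$, by passing to a subsequence.

Set $\kappa:=10^{-Q-1}/2$. Let $\KK_j$ be the set of $M\in\R^{q\times j}$ such that for every $\eta>0$ there are a set $V$ and a $j$-field $T$ with
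\begin{gather}
0<|V|\le\eta,\qquad V\text{ is $\eta|V|$-stable},\qquad \nu_V(B_{1/2})\ge\kappa,\label{eq:K1}\\
\|\dive(T\nu_V)\|\le\eta,\qquad \sup_\psi\Big|\int\psi\,(T-M)\,d\nu_V\Big|\le\eta,\label{eq:K2}
\end{gather}
where $\psi$ ranges over the $1$-Lipschitz functions vanishing outside $B_1$. Letting $\eta\to0$, we see that each $M\in\KK_j$ is the constant limit of a $j$-flow with $\|\dive(T_k\nu_k)\|\to0$. In particular $\KK_j$ is bounded. It is closed by its definition, hence compact. Deleting the last column maps $\KK_{j+1}$ into $\KK_j$.

{\sc Step 1}. \emph{The limit $T$ of any $j$-flow satisfies $T(x)\in\KK_j$ for $\nu$-a.e.\ $x$.}

Pass to a subsequence along which $|\dive(T_k\nu_k)|\rightharpoonup\lambda$. Take $x$ and a small radius $\rho$ as in Lemma~\ref{lm:doubling}, and rescale $V_k$ and $T_k$ from $B:=B_\rho(x)$. The rescaled set has measure $\rho^{-Q}\nu_k(B)|V_k|$, which for fixed $\rho$ is comparable with $|V_k|$. The doubling inequality of the lemma gives $\nu_k(B_{\rho/2}(x))\ge\kappa\nu_k(B)$ for large $k$. So \eqref{eq:K1} holds for any given $\eta$ and all large $k$.

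The functions $\psi$ are bounded by $2$ and form a compact subset of $C_0(B_1)$. Hence, with $M=T(x)$, the upper limits in $k$ of the two quantities in~\eqref{eq:K2} are at most
\[
\frac{\rho\,\lambda(\bar B)}{\nu(B)}\qquad\text{and}\qquad\frac2{\nu(B)}\int_B|T-T(x)|\,d\nu .
\]
Both tend to zero along the radii of Lemma~\ref{lm:doubling}.

{\sc Step 2}. \emph{Given a thin sequence and a unit vector $e$, some subsequence carries a $1$-flow whose limit $\xi$ satisfies $\nu(\{\xi\cdot e\ne0\})>0$.}

Fix $\chi\in C_c^\infty(B_1)$, $\chi\ge0$, with $\int\chi\,d\nu>0$, and then $w>0$ with $9w\int|\nabla\chi|\,d\nu<\int\chi\,d\nu$. Put $S:=\{t<h_e<t+w\}$ and $S':=\{t-w<h_e<t+2w\}$. Integration in $t$ shows that for some $t$
\begin{equation}\label{eq:goodslab}
\int_S\chi\,d\nu>3w\int_{S'}|\nabla\chi|\,d\nu .
\end{equation}
We use~\eqref{eq:stable} for the ball $B_1$, and apply the Hahn--Banach theorem to the subspace of pairs $(\nabla u,u)$ in $L^1(\nu_k;\R^q)\times C_0(B_1)$. This gives $1$-fields $\xi_k$ and measures $\beta_k$ with $\|\beta_k\|\le\eps_k/|V_k|\to0$ such that
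\[
\int_Su\,d\nu_k=3w\int\xi_k\cdot\nabla u\,d\nu_k+\int u\,d\beta_k\qquad\text{for all }u\in C_c^\infty(B_1).
\]
Thus a subsequence of $\xi_k$ is a $1$-flow, with limit $\xi$. Take $u=\chi\,\zeta(h_e)$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ on $[t,t+w]$, and $\zeta$ is supported in $(t-w,t+2w)$. If $\xi\cdot e=0$ $\nu$-a.e., then, $S$ being open, we obtain in the limit
\[
\int_S\chi\,d\nu\le3w\int\zeta(h_e)\,\xi\cdot\nabla\chi\,d\nu,
\]
contrary to~\eqref{eq:goodslab}.

{\sc Step 3}. \emph{For $j\le q$ the set $\conv\KK_j$ has an extreme point of rank $j$.}

By Step~1, $\KK_0$ consists of the empty matrix. Suppose that $j<q$ and that $M$ is an extreme point of $\conv\KK_j$ of rank $j$. Then $M\in\KK_j$, so $M$ is the limit of a $j$-flow. Choose $e$ orthogonal to the columns of $M$, and append the $1$-flow of Step~2 to this flow. By Step~1 the compact set $F:=\{v\colon(M,v)\in\KK_{j+1}\}$ is not contained in $e^\perp$. Hence $\conv F$ has an extreme point $v\notin e^\perp$, and $(M,v)$ has rank $j+1$. If $(M,v)$ is a convex combination, with positive weights, of points $(M',v')\in\KK_{j+1}$, then all the $M'$ equal $M$. Thus all the $v'$ lie in $F$, and so equal $v$. This proves that $(M,v)$ is extreme.

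\smallskip
From now on $M$ is an invertible extreme point of $\mathcal C:=\conv\KK_q$, and $T_k$ is a $q$-flow with constant limit $M$ along a thin sequence $V_k$, with $\|\dive(T_k\nu_k)\|\to0$. Then $\dive(M\nu)=0$, so $Z_p\nu=0$ for all $p$. Since the $Z_p$ generate the Lie algebra, $\nu=\alpha\,dx$ in $B_1$ with a constant $\alpha>0$.

Fix a nonzero $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$, and put $\theta_k:=|V_k|$. Let $\Omega_k$ be the union of all balls $B$ with $|V_k\cap B|>\sqrt{\theta_k}\,|B|$. For large $k$ it contains almost all of $V_k$, and $|\Omega_k|\le C\sqrt{\theta_k}$ by the maximal inequality. Take a Whitney cover of $\Omega_k$ with its partition of unity~\cite{CW,Stein}. Omitting $k$ from the notation, this consists of balls $B^i=B_{\rho_i}(x_i)\subset\Omega_k$ with bounded overlap and with $B_{C\rho_i}(x_i)\not\subset\Omega_k$, and of $C/\rho_i$-Lipschitz functions $\psi_i\ge0$ vanishing outside $B^i$, with $\sum_i\psi_i=\mathbf 1_{\Omega_k}$. In particular
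\begin{equation}\label{eq:whitney}
|V_k\cap B^i|\le C\sqrt{\theta_k}\,|B^i|,\qquad\sum_i|B^i|\le C\sqrt{\theta_k}.
\end{equation}
Set $\varphi_i:=\varphi\psi_i$ and $a_i:=\int\varphi_i\,d\nu_k$, and keep only the indices with $a_i>0$. For large $k$ the corresponding balls lie in $B_1$. Define $M_i:=a_i^{-1}\int\varphi_iT_k\,d\nu_k$.

{\sc Step 4}. \emph{One has $\sum_ia_i|M_i-M|\to0$ as $k\to\infty$.}

Let $\Delta_i:=a_i\dist(M_i,\mathcal C)$, so that $\Delta_i\le Ca_i\le C\nu_k(B^i)$. We first show that $\sum_i\Delta_i\to0$. Call $i$ \emph{good} if
\[
\nu_k(B^i)\ge|B^i|+|\dive(T_k\nu_k)|(B^i).
\]
The other indices contribute at most $C(\sqrt{\theta_k}+\|\dive(T_k\nu_k)\|)\to0$. Since $\sum_i\nu_k(B^i)\le C$, it suffices to prove that $\Delta_i/\nu_k(B^i)\to0$ uniformly over good indices.

Suppose instead that this ratio is bounded away from zero along a subsequence, for good indices $i=i(k)$. Rescale $V_k$, $T_k$ and $\varphi_i$ from $B^i$, obtaining $V_k'$, $T_k'$ and $\varphi_k'$. By goodness and~\eqref{eq:whitney},
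\[
|B_1|\theta_k\le|V_k'|\le C\sqrt{\theta_k},\qquad\|\dive(T_k'\nu_{V_k'})\|\le\rho_i .
\]
The functions $\varphi_k'$ are uniformly Lipschitz and vanish outside $B_1$. Along a further subsequence, $\varphi_k'\to\varphi'$ uniformly, $\nu_{V_k'}\rightharpoonup\nu'$ and $T_k'\nu_{V_k'}\rightharpoonup T'\nu'$. Moreover $\int\varphi'\,d\nu'=\lim a_i/\nu_k(B^i)>0$. So $V_k'$ is thin and $T_k'$ is a $q$-flow. By Step~1,
\[
M_{i(k)}\to\frac{\int\varphi'T'\,d\nu'}{\int\varphi'\,d\nu'}\in\mathcal C,
\]
which contradicts the choice of $i(k)$.

Now $\sum_ia_i\to\int\varphi\,d\nu>0$ and $\sum_ia_iM_i\to M\int\varphi\,d\nu$. Therefore every weak limit of the probability measures giving weight $a_i/\sum_la_l$ to $M_i$ is supported in $\mathcal C$ and has barycenter $M$. As $M$ is extreme, such a limit is the Dirac mass at $M$. The claim follows.

{\sc Step 5: conclusion}. Write $f*K(x):=\int f(y)K(y^{-1}x)\,dy$, and let $\tilde Z_l$ be the right invariant field agreeing with $Z_l$ at the origin, so that $(Z_lf)*K=f*\tilde Z_lK$. Let $\Gamma$ be the fundamental solution of $\sum_l\tilde Z_l^2$, which is homogeneous for $Q\ge3$ by~\cite{Folland} and logarithmic in $\R^2$. The kernels $K_l:=\tilde Z_l\Gamma$ are smooth off the origin and homogeneous of degree $1-Q$, and
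\begin{equation}\label{eq:repr}
f=\sum_l(Z_lf)*K_l
\end{equation}
for compactly supported distributions $f$. The kernel of the operator $R_{pl}f:=(Z_pf)*K_l$ is a distribution homogeneous of degree $-Q$ and smooth off the origin. By Calder\'on--Zygmund theory~\cite{CW,Folland,Stein}, $R_{pl}$ is bounded on $L^2$ and of weak type $(1,1)$. Also, if $b$ is bounded, vanishes outside $B_\rho(x)$ and has zero integral, the smoothness of the kernel gives for large $L$
\begin{equation}\label{eq:horm}
\int_{\GG\setminus B_{L\rho}(x)}|R_{pl}b|\le\frac CL\|b\|_{L^1}.
\end{equation}

Put $f_k:=\theta_k^{-1}\varphi\mathbf 1_{V_k}$, $G_k:=f_k(T_k-M)M^{-1}$ and $\sigma_k:=\dive(\varphi T_k\nu_k)M^{-1}$. Then $Z_lf_k=(\sigma_k)_l-\sum_pZ_p(G_k)_{pl}$, so by~\eqref{eq:repr}
\begin{equation}\label{eq:final}
f_k=\sum_l(\sigma_k)_l*K_l-\sum_{p,l}R_{pl}(G_k)_{pl}.
\end{equation}
We pass to the limit in measure on $B_1$. The left hand side tends to zero, because $|V_k|\to0$.

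The measures $\sigma_k$ have bounded mass, are supported in the support of $\varphi$, and converge weakly to $\alpha\nabla\varphi$. Approximating $K_l$ in $L^1_\loc$ by continuous kernels, we see that the first sum converges in $L^1(B_1)$ to $\alpha\sum_l(Z_l\varphi)*K_l=\alpha\varphi$.

For the second sum write $G_k=G_k'+\sum_ib_i$, where
\[
G_k':=\theta_k^{-1}\mathbf 1_{V_k}\sum_i\varphi_i(M_i-M)M^{-1},\qquad b_i:=\theta_k^{-1}\mathbf 1_{V_k}\varphi_i(T_k-M_i)M^{-1}.
\]
For fixed $k$ the series converge in $L^2$. By Step~4, $\|G_k'\|_{L^1}\to0$, so the contribution of $G_k'$ tends to zero in measure by the weak type estimate. Each $b_i$ has zero integral, and $\sum_i\|b_i\|_{L^1}\le C$. By~\eqref{eq:horm} the contribution of $\sum_ib_i$ has $L^1$ norm at most $C/L$ outside $\bigcup_iB_{L\rho_i}(x_i)$, and this union has measure at most $CL^Q\sqrt{\theta_k}$. Since $L$ is arbitrary, this contribution also tends to zero in measure.

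Thus~\eqref{eq:final} yields $\alpha\varphi=0$, a contradiction.
\end{proof}

\section{A trace inequality for minimal clusters}\label{sec:surgery}

In this section $\vec E$ is a minimal generalized cluster with masses $m_j$ and with $0<P(\vec E)<\infty$. We put $\Sigma:=\Sigma(\vec E)$. No constraint is ever imposed on the mass of the exterior.

\subsection{Flattening and adjustment of volumes}

A point $z\in\Sigma_{ab}$ is called \emph{flat} if, for some $H=H(z,e)$ and as $r\to0$,
\begin{gather}
\mu\big(B_r(z)\cap(E_a\triangle H)\big)+\mu\big(B_r(z)\cap(E_b\triangle H^c)\big)=o(r^Q),\label{eq:flat1}\\
\sum_{j\ne a,b}P(E_j,B_r(z))=o(r^{Q-1}).\label{eq:flat2}
\end{gather}
Then $\HH$-a.e.\ point of $\Sigma_{ab}$ is flat. Indeed, \eqref{eq:flat1} follows from the structure property. The finite measure $\sum_{j\ne a,b}P(E_j,\cdot)$ vanishes on $\Sigma_{ab}$, so its $(Q-1)$-density is zero $\HH$-a.e.\ there~\cite[2.10.19]{Federer}, which is~\eqref{eq:flat2}. In particular each adjacent pair has infinitely many flat points.

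Infinitely many other regions may accumulate at a flat point. The next lemma removes them without changing their masses.

\begin{lemma}[flattening]\label{lm:flatten}
Let $z\in\Sigma_{ab}$ be flat. For small $r$ one can modify $\vec E$ in a ball $B=B_\rho(z)$, $r<\rho<2r$, and on one blank page, so that the new cluster $\vec E'$ satisfies
\[
E_a'\cap B=H\cap B,\qquad E_b'\cap B=B\setminus H,\qquad P(\vec E')\le P(\vec E)+o(r^{Q-1}).
\]
The masses with indices $a,b$ change by $o(r^Q)$, and the others do not change.
\end{lemma}

\begin{proof}
Let $D$ be the set of points of $B_{2r}(z)$ lying neither in $H\cap E_a^{(1)}$ nor in $E_b^{(1)}\setminus\bar H$. By~\eqref{eq:flat1} and the coarea formula we can choose $\rho$ with $\HH(D\cap\partial^*B)\le\mu(D)/r=o(r^{Q-1})$. Redefine the cluster in $B$ as stated, and draw the sets $E_j\cap B$, $j\ne0,a,b$, on a blank page. The assertion on masses follows from~\eqref{eq:flat1}.

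On the old pages $\Sigma(\vec E')$ is contained in
\[
(\Sigma\setminus B)\cup(\Pi(z,e)\cap\bar B)\cup(D\cap\partial^*B).
\]
By~\eqref{eq:flat1} and semicontinuity in the charts $\Phi_{z,\rho}$,
\[
\HH(\Pi(z,e)\cap\bar B)=P(H,B)\le P(E_a,B)+o(r^{Q-1})\le\HH(\Sigma\cap B)+o(r^{Q-1}).
\]
On the new page, by Lemma~\ref{lm:partition}, $\Sigma(\vec E')$ is contained up to an $\HH$-null set in the union of $D\cap\partial^*B$ and of the sets $\bar B\cap\partial^*E_j$, $j\ne a,b$. By~\eqref{eq:flat2} this union has measure $o(r^{Q-1})$.
\end{proof}

The following lemma replaces Almgren's volume fixing variations. It gives less than a linear bound, but it keeps all the remaining masses exactly fixed.

\begin{lemma}[adjustment of volumes]\label{lm:adjust}
Let $J$ be a finite set of indices $j\ge1$ with $m_j>0$, and let $r_k\to0$. Let $\vec F^k$ be generalized clusters which differ from $\vec E$ only in two balls of radius $O(r_k)$ and on finitely many blank pages. Suppose that $\mu(F^k_j)=m_j+O(r_k^Q)$ for $j\in J$, and that $\mu(F^k_j)=m_j$ for all other $j\ge1$. Then
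\[
P(\vec F^k)\ge P(\vec E)-o(r_k^{Q-1}).
\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. So assume that $(m_j-\mu(F_j^k))/r_k^Q$ converges for $j\in J$, and that each of the two sequences of centers either converges or leaves every compact set.

By Lemma~\ref{lm:partition} each $j\in J$ is joined to $0$ by a chain of adjacent indices. Hence there are finitely many adjacent pairs $(a_l,b_l)$ and numbers $\tau_l\in\R$ such that transferring the mass $\tau_lr_k^Q$ from region $b_l$ to region $a_l$, for every $l$, restores the masses up to $o(r_k^Q)$. Choose distinct flat points $z_l\in\Sigma_{a_lb_l}$, different from the limits of the centers. For large $k$ the clusters $\vec F^k$ and $\vec E$ agree in a fixed neighbourhood of these points.

Take $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\varphi(0)>0$, and let $W_t:=B_1\cap\{h_e<t\varphi\}\subset\GG$, where $e$ is the direction associated with $z_l$. For small $|t|$ the hypersurfaces $\{h_e=t\varphi\}$ depend smoothly on $t$, and $|\nabla(h_e-t\varphi)|\ge1/2$. So $v(t):=|W_t|-|W_0|$ and $P(W_t,B_1)$ are smooth in $t$, and $v'(0)>0$. Consequently
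\[
P(W_t,B_1)\le P(W_0,B_1)+C|v(t)|.
\]
Fix a large $R$ and choose $t$ with $v(t)=\tau_lR^{-Q}$. Perform on $\vec F^k$ the modification of Lemma~\ref{lm:flatten} at $z_l$ with $r=Rr_k$, and then replace $\Phi_{z_l,r}(W_0)$ by $\Phi_{z_l,r}(W_t)$. This transfers the mass $(\tau_l+o(1))r_k^Q$ and increases the perimeter by at most $(C|\tau_l|/R+o(1))r_k^{Q-1}$.

After doing this for all $l$, only a fixed finite set of masses can be wrong, each by $o(r_k^Q)$. We correct a deficit by adding a ball on a blank page. We correct an excess of the $j$-th region by giving to the exterior its intersection with a ball centered at a fixed point of $E_j^{(1)}$, chosen different from all the points above. The radii are found by continuity and are $o(r_k)$, so the cost is $o(r_k^{Q-1})$. Minimality now gives $P(\vec E)\le P(\vec F^k)+(C/R+o(1))r_k^{Q-1}$ with $C$ independent of $R$. Let $R\to\infty$.
\end{proof}

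\subsection{Moving a piece onto an interface}

Fix an index $c\ge0$ with $\mu(E_c)>0$, and put $V:=X^\infty\setminus E_c$.

\begin{theorem}[trace inequality]\label{th:trace}
There is a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that
\[
\int_{\Pi(x,e)\cap V^{(1)}}u\,d\HH\le2\int_V|\nabla u|\,d\mu+\omega(r)r^{Q-1}
\]
for all $x\in X^\infty$, all $e$, all $r\le1$, and all Lipschitz $u$ with $0\le u\le1$ and compact support in $B_r(x)$.
\end{theorem}

\begin{proof}
The left hand side is at most $Cr^{Q-1}$. So if the statement is false, the inequality fails with a constant $\eta>0$ in place of $\omega$, for some $x_k$, $e_k$, $u_k$ and $r_k\to0$. We may assume that $x_k$ converges or leaves every compact set. We omit the index $k$ and write $\Pi:=\Pi(x,e)$.

Since $\mu(\Sigma)=0$, the coarea formula provides an open set $A=\{u>s\}$ of finite perimeter, with $0<s<1$, such that $\HH(\Sigma\cap\partial^*A)=0$ and
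\begin{equation}\label{eq:gain}
\HH(\Pi\cap A\cap V^{(1)})\ge2\HH(\Lambda)+\eta r^{Q-1},\qquad\text{where }\Lambda:=V^{(1)}\cap\partial^*A .
\end{equation}

Fix a flat point $z\in\Sigma_{ab}$, with direction $e'$, which is not the limit of $x_k$. Let $\vec E'$ be given by Lemma~\ref{lm:flatten} with $2r$ in place of $r$, and let $g\colon B_r(x)\to B_{2r}(z)$ be given by Lemma~\ref{lm:transport}. For large $k$ the balls $B_r(x)$ and $B_{4r}(z)$ are disjoint. Define $\vec F$ by two changes to $\vec E'$: assign all of $A$ to the region with index $c$, and, for every $j\ne c$ (including $j=0$ if $c\neq 0$), assign $g(A\cap E_j)$ to the region with index $j$. Compared with $\vec E$, only the masses with indices $a,b,c$ can change, and they change by $O(r^Q)$.

We claim that, up to an $\HH$-null set,
\begin{equation}\label{eq:incl}
\Sigma(\vec F)\subset\Big[\Sigma(\vec E')\setminus\big(A^{(1)}\cup g(A\cap V^{(1)})\big)\Big]\cup g(\Sigma\cap A^{(1)})\cup\Lambda\cup g(\Lambda).
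\end{equation}
Only points $y\in B_r(x)$ and their images need checking. We use Lemma~\ref{lm:partition} and disregard null sets.
\begin{itemize}
\item If $y\in A^{(0)}$, the regions of $\vec F$ and $\vec E'$ have the same densities at $y$, and also at $g(y)$.
\item If $y\in\partial^*A\setminus\Lambda$, then $y\in E_c^{(1)}$. So $y\in F_c^{(1)}$, and the densities at $g(y)$ are unchanged.
\item If $y\in A^{(1)}$, then $y\in F_c^{(1)}$. If in addition $y\notin\Sigma$, then $y\in E_j^{(1)}$ for some $j$. For $j\ne c$ we get $g(y)\in F_j^{(1)}$. For $j=c$ we have $y\notin V^{(1)}$, and the densities at $g(y)$ are unchanged.
\end{itemize}
This proves~\eqref{eq:incl}.

The two parts removed from $\Sigma(\vec E')$ in~\eqref{eq:incl} are $\Sigma\cap A^{(1)}$ and $g(\Pi\cap A\cap V^{(1)})$. If $g$ is an isometry, we therefore obtain
\[
P(\vec F)\le P(\vec E')-\HH(\Pi\cap A\cap V^{(1)})+2\HH(\Lambda).
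\]
In case (c) there is an additional error. By~\eqref{eq:gain} it is at most $Cr^2(\HH(\Sigma\cap B_r(x))+r^{Q-1})$. The restriction of $\HH$ to $\Sigma$ is finite and has no atoms, so $\HH(\Sigma\cap B_{r_k}(x_k))\to0$. The error is thus $o(r^2)$, which is $o(r^{Q-1})$ because $Q\le3$.

In all cases~\eqref{eq:gain} gives $P(\vec F)\le P(\vec E)-\eta r^{Q-1}+o(r^{Q-1})$. This contradicts Lemma~\ref{lm:adjust} with $J=\{a,b,c\}\setminus\{0\}$.
\end{proof}

\begin{corollary}\label{co:stable}
For every $\eps>0$ there is an $r_0>0$ such that $\Phi_{x,r}^{-1}(V)$ is $\eps$-stable for all $x\in X^\infty$ and $r\le r_0$.
\end{corollary}

\begin{proof}
Write $\Phi:=\Phi_{x,r}$. Let $B_\rho(y)$, $S$ and $u$ be as in~\eqref{eq:stable}, with $\sup|u|=1$.

In case (b), $\Phi$ maps each nonempty set $B_\rho(y)\cap\{h_e=t\}$ into a hyperplane $\Pi(x',e)$ with $x'\in\Phi(B_\rho(y))$. Apply Theorem~\ref{th:trace} to $|u|\circ\Phi^{-1}$ in $B_{2\rho r}(x')$, and integrate over the values $t$ taken by $h_e$ on $S\cap B_\rho(y)$. They form a set of length at most $\min\{w,2\rho\}$. The coarea formula gives~\eqref{eq:stable} with $2$ in place of $3$ and with $2^Q\omega(2r)$ in place of $\eps$.

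In cases (a) and (c), let $\gamma$ be the unit speed geodesic leaving $\Phi(y)$ in the direction of $\nabla(h_e\circ\Phi^{-1})$. Let $f$ be the Fermi coordinate along $\gamma$, which near $\Phi(y)$ equals $t$ on $\Pi(\gamma(t),\dot\gamma(t))$. On $\Phi(B_\rho(y))$ one has $|\nabla f|=1+O(r)$, and Taylor's formula gives
\[
\big|r^{-1}f\circ\Phi-(h_e-h_e(y))\big|\le Cr\rho\qquad\text{on }B_\rho(y).
\]
So replacing $h_e$ by $h_e(y)+r^{-1}f\circ\Phi$ in the definition of $S$ changes $S\cap B_\rho(y)$ by a set of measure at most $Cr\rho^Q$. Integrating over the level sets of $f$ as before, we get~\eqref{eq:stable} with $2+O(r)$ in place of $3$ and with $C(\omega(Cr)+r)$ in place of $\eps$.
\end{proof}

\section{Existence of isoperimetric clusters}\label{sec:exist}

\begin{theorem}[density estimate]\label{th:density}
There is a $\theta_0>0$, depending only on $\GG$, with the following property. For every minimal generalized cluster $\vec E$ of finite perimeter and every $c\ge0$ there is an $r_c>0$ such that
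\[
\mu(B_r(x)\setminus E_c)\ge\theta_0r^Q
\]
for all $r\le r_c$ and all $x$ in the closure of $E_c^{(0)}$.
\end{theorem}

\begin{proof}
Take $\theta$ and $\eps$ from Theorem~\ref{th:stable}, and put $\theta_0:=\theta/2$. The cases $P(\vec E)=0$ and $\mu(E_c)=0$ are trivial. Otherwise let $V:=X^\infty\setminus E_c$, and let $r_0$ be given by Corollary~\ref{co:stable}.

For $x\in E_c^{(0)}$ the function $\vartheta(r):=|\Phi_{x,r}^{-1}(V)|$ is continuous and tends to $|B_1|>\theta$ as $r\to0$. Suppose that it takes the value $\theta$ in $(0,r_0]$, and let $r$ be the first radius where it does. Then $\Phi_{x,r}^{-1}(V)$ is $\eps$-stable, has measure $\theta$, and meets $B_{1/2}$ in a set of measure $2^{-Q}\vartheta(r/2)\ge2^{-Q}\theta$. Theorem~\ref{th:stable} excludes this.

So $\vartheta>\theta$ on $(0,r_0]$, which gives the estimate for a small $r_c$ independent of $x$. It extends to the closure by continuity in $x$.
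\end{proof}

For a cluster in $X$ put $\partial\vec E:=X\setminus\bigcup_{j\ge0}E_j^{(1)}$. When the sets $E_j^{(1)}$ are open, this is the closure of the union of their topological boundaries, and agrees with the boundary considered in~\cite{NPST2}.

\begin{theorem}[existence and boundedness of minimal clusters]\label{th:main}
Let $X$ be a space of type {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $\vec m=(m_j)_{j\ge1}$ be nonnegative numbers with $\sum_jm_j^{1-1/Q}<\infty$. Then the following hold.
\begin{itemize}
\item[(i)] Every minimal generalized cluster with masses $\vec m$ has finitely many nonblank pages, and is bounded on each of them up to a null set.
\item[(ii)] There is a minimal cluster in $X$ with masses $\vec m$. Its perimeter is finite and equals the minimum among generalized clusters.
\item[(iii)] For every minimal cluster $\vec E$ in $X$ with masses $\vec m$, the sets $E_j^{(1)}$, $j\ge0$, are open, the set $X\setminus E_0^{(1)}$ is compact, and $P(\vec E)=\HH(\partial\vec E)$.
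\end{itemize}
If the series diverges, every cluster with masses $\vec m$ has infinite perimeter.
\end{theorem}

\begin{proof}
The last assertion follows from~\eqref{eq:isop}.

Let $\vec E$ be a minimal generalized cluster with masses $\vec m$; one exists by Lemma~\ref{lm:generalized}. The closure $K$ of $E_0^{(0)}$ contains almost all of $\bigcup_{j\ge1}E_j$. Apply Theorem~\ref{th:density} with $c=0$, and write $r$ for the resulting radius. A $2r$-separated subset of $K$ has at most $\theta_0^{-1}r^{-Q}\sum_jm_j$ points. So finitely many balls of radius $2r$ cover $K$, which proves~(i).

The orbits of the isometry group of $X$ are unbounded. We can therefore move the finitely many bounded pages into one copy of $X$, at positive distances from each other. The resulting cluster has masses $\vec m$ and perimeter $P(\vec E)$. Since every cluster is a generalized cluster, this proves~(ii).

By~(ii), every minimal cluster is also minimal as a generalized cluster. Theorem~\ref{th:density} shows that a point of $E_c^{(1)}$ is not in the closure of $E_c^{(0)}$. Some ball around it is then essentially contained in $E_c$, and hence lies in $E_c^{(1)}$. So $E_c^{(1)}$ is open. The closed set $X\setminus E_0^{(1)}$ is bounded by~(i), hence compact. Finally, by Lemma~\ref{lm:partition}, $\partial\vec E$ and $\Sigma(\vec E)$ differ by an $\HH$-null set, and $\HH(\Sigma(\vec E))=P(\vec E)$.
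\end{proof}

\begin{remark}
Assertion~(ii) cannot follow from the axioms of~\cite{NPST1} alone. Those axioms remain valid if one adds $\iint_{(E\cap U)^2}|x-y|^{-1}\,dx\,dy$ to the perimeter $P(E,U)$ in $\R^3$. The resulting functional has no minimizing set of large volume~\cite{KM,LuOtto}.
\end{remark}

\begin{remark}\label{rm:limits}
Theorem~\ref{th:trace} requires turning a piece of the cluster so that a given hyperplane falls on a given interface. We do not know how to avoid this. Thus Theorem~\ref{th:main} is not proved for anisotropic norms, nor for general manifolds of dimension at least four with a cocompact isometry group. We also make no claim on the smoothness of the interfaces or on the connectedness of $\partial\vec E$.
\end{remark}

\section{Basic examples}\label{sec:examples}

\subsection{Euclidean and hyperbolic spaces}

These spaces are of type (a). The set $\Sigma(\vec E)$ is countably rectifiable, so $\HH$ agrees on it with the Hausdorff measure $\HH^{n-1}$.

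\begin{corollary}
Let $X$ be $\R^n$ or a real, complex, quaternionic or octonionic hyperbolic space, of real dimension $n\ge2$. If $\sum_jm_j^{(n-1)/n}<\infty$, there is a minimal cluster in $X$ with masses $m_j$. Every such cluster is bounded, has open regions up to null sets, and satisfies $P(\vec E)=\HH^{n-1}(\partial\vec E)$.
\end{corollary}

\subsection{Heisenberg groups}

On $\mathbb H^n=\mathbb C^n\times\R$ with the standard sub-Riemannian structure, the maps $(z,t)\mapsto(Uz,t)$ with $U$ unitary are isometric automorphisms. So $\mathbb H^n$ is of type (b), with $Q=2n+2$.

\begin{corollary}
If $\sum_jm_j^{(2n+1)/(2n+2)}<\infty$, there is a cluster in $\mathbb H^n$ with masses $m_j$ and least horizontal perimeter. Every such cluster is bounded and has open regions up to null sets.
\end{corollary}

\subsection{Three-dimensional manifolds}

A deck group acts by isometries, so the following spaces are of type (c).

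\begin{corollary}
Let $X$ be a connected infinite regular Riemannian covering of a closed three-manifold, for instance $\R^3$ with a smooth periodic metric. If $\sum_jm_j^{2/3}<\infty$, there is a minimal cluster in $X$ with masses $m_j$, and every such cluster is bounded.
\end{corollary}

\appendix

\section{Auxiliary lemmata}

In $\R^n$ the first assertion of the next lemma is~\cite[Theorem~4.17]{AFP}.

\begin{lemma}[structure of partitions]\label{lm:partition}
Let $\vec E$ be a generalized cluster of finite perimeter. Then $\HH$-a.e.\ point either lies in one set $E_j^{(1)}$, or lies in exactly two sets $\partial^*E_j$, both regions having density $1/2$ there. In particular $P(\vec E)=\HH(\Sigma(\vec E))$. Every $j$ with $\mu(E_j)>0$ is joined to $0$ by a finite chain of adjacent indices.
\end{lemma}

\begin{proof}
The sets $D_N:=\bigcup_{j>N}E_j$ satisfy $\mu(D_N)\to0$ by~\eqref{eq:sum}, and $P(D_N)\le\sum_{j>N}P(E_j)\to0$. Let $Y:=\bigcap_N(D_N^{(1)}\cup D_N^{(1/2)})$. For large $N$ each point of $Y$ is the center of a ball $B$ of radius $r\le C\mu(D_N)^{1/Q}$ with $\mu(D_N\cap B)=\mu(B)/4$, and hence with $r^{Q-1}\le CP(D_N,B)$. The $5r$-covering lemma gives $\HH(Y)=0$.

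So at $\HH$-a.e.\ point some $D_N$ has density zero, while $E_0,\dots,E_N$ have densities in $\{0,1/2,1\}$ with sum one. This proves the first two assertions.

Let $F$ be the union of the regions whose indices are not joined to $0$. By the above, $\HH(\partial^*F)=0$. Since $F$ has finite measure and finite perimeter, \eqref{eq:isop} gives $\mu(F)=0$.
\end{proof}

The next lemma is the existence theorem of~\cite{NPST1} in our setting. We include their concentration compactness argument, since we do not assume that a discrete cocompact group is available.

\begin{lemma}[generalized minimizers]\label{lm:generalized}
Under~\eqref{eq:sum} there is a minimal generalized cluster with masses $m_j$, and its perimeter is finite.
\end{lemma}

\begin{proof}
Let $\vec E^k$ be a minimizing sequence, with bounded perimeters, and let $U^k:=\bigcup_{j\ge1}E_j^k$. Fix a maximal $1$-separated subset of $X^\infty$. For each $k$ list distinct points $y_1^k,y_2^k,\dots$ of it so that $a_i^k:=\mu(U^k\cap B_1(y_i^k))$ is nonincreasing in $i$, and so that all points where this quantity is positive are listed. By isoperimetry, $(a_i^k)^{1-1/Q}\le C(P(U^k,B_1(y_i^k))+a_i^k)$. Since the balls have bounded overlap, $\sum_i(a_i^k)^{1-1/Q}\le C$ and $a_I^k\le C/I$. Hence
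\begin{equation}\label{eq:tail}
\sum_{i>I}a_i^k\le CI^{-1/Q}.
\end{equation}

Pass to a subsequence along which each $d(y_i^k,y_{i'}^k)$ has a limit in $[0,\infty]$. Call $i$ and $i'$ equivalent if this limit is finite. Fix $o\in X$. For each class $s$ choose isometries $g_s^k$ of $X$ onto a page such that $d(g_s^k(o),y^k_{\min s})$ is bounded. Along a diagonal subsequence, $(g_s^k)^{-1}(E_j^k)\to F_j^s$ in $L^1_\loc(\mu)$ for all $s$ and all $j\ge1$. The exteriors converge to the exterior of $\vec F^s$, because $\sum_jm_j<\infty$.

For finitely many classes and fixed $R$, the balls $g_s^k(B_R(o))$ are eventually disjoint. Hence $\sum_sP(F_j^s)\le\liminf_kP(E_j^k)$ for $j\ge0$, and $\sum_s\mu(F_j^s)\le m_j$ for $j\ge1$. For the classes of $1,\dots,I$ and large $R$, these balls eventually contain $B_1(y_1^k),\dots,B_1(y_I^k)$. So~\eqref{eq:tail} gives $\sum_s\mu(F_j^s)\ge m_j-CI^{-1/Q}$ for every $I$. The generalized cluster with pages $\vec F^s$ thus has masses $m_j$, and it is minimal by Fatou's lemma.
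\end{proof}

\begin{lemma}[doubling radii]\label{lm:doubling}
Let $\nu,\lambda$ be finite Borel measures on $\GG$, and let $T\in L^1(\nu)$. For $\nu$-a.e.\ $x$ there is a sequence of radii $\rho\to0$ along which
\begin{gather*}
0<\nu(B_{5\rho}(x))\le10^{Q+1}\nu(B_{\rho/2}(x)),\\
\lambda(\bar B_\rho(x))=O\big(\nu(B_\rho(x))\big),\qquad\int_{B_\rho(x)}|T-T(x)|\,d\nu=o\big(\nu(B_\rho(x))\big).
\end{gather*}
\end{lemma}

\begin{proof}
If the first line fails for all small $\rho$, then $\nu(B_\rho(x))=O(\rho^{Q+1})$. Such points form a $\nu$-null set, because a bounded set can be covered by $O(\rho^{-Q})$ balls of radius $\rho$ centered in it.

Consider the supremum of $\lambda(\bar B_\rho(x))/\nu(B_\rho(x))$ over the radii $\rho\le1$ satisfying the first line. By the $5r$-covering lemma it exceeds $t$ on a set of outer $\nu$-measure at most $10^{Q+1}\lambda(\GG)/t$. This gives the bound on $\lambda$. The last assertion follows as in the Lebesgue differentiation theorem, by applying the same estimate to $|T-T'|\nu$ with $T'$ continuous and close to $T$ in $L^1(\nu)$.
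\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.

\bibitem{Alm} F.~J. Almgren, Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints, \emph{Mem. Amer. Math. Soc.} 4 (1976), no.~165.

\bibitem{Amb} L. Ambrosio, Fine properties of sets of finite perimeter in doubling metric measure spaces, \emph{Set-Valued Anal.} 10 (2002), 111--128.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford Univ. Press, 2000.

\bibitem{Bate} D. Bate, Structure of measures in Lipschitz differentiability spaces, \emph{J. Amer. Math. Soc.} 28 (2015), 421--482.

\bibitem{BateWeigt} D. Bate, J. Weigt, Alberti representations and rectifiability of metric spaces, arXiv:2501.02948.

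\bibitem{CW} R.~R. Coifman, G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{DMMPR} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti, F. Rindler, On the converse of Pansu's theorem, arXiv:2211.06081.

\bibitem{DPR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Folland} G.~B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, \emph{Ark. Mat.} 13 (1975), 161--207.

\bibitem{FSSC} B. Franchi, R. Serapioni, F. Serra Cassano, On the structure of finite perimeter sets in step 2 Carnot groups, \emph{J. Geom. Anal.} 13 (2003), 421--466.

\bibitem{GN} N. Garofalo, D.-M. Nhieu, Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces, \emph{Comm. Pure Appl. Math.} 49 (1996), 1081--1144.

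\bibitem{KM} H. Kn\"upfer, C.~B. Muratov, On an isoperimetric problem with a competing nonlocal term II: the general case, \emph{Comm. Pure Appl. Math.} 67 (2014), 1974--1994.

\bibitem{LeoRig} G.~P. Leonardi, S. Rigot, Isoperimetric sets on Carnot groups, \emph{Houston J. Math.} 29 (2003), 609--637.

\bibitem{LuOtto} J. Lu, F. Otto, Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model, \emph{Comm. Pure Appl. Math.} 67 (2014), 1605--1617.

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

\bibitem{Magnani} V. Magnani, A new differentiation, shape of the unit ball, and perimeter measure, \emph{Indiana Univ. Math. J.} 66 (2017), 183--204.

\bibitem{Morgan} F. Morgan, \emph{Geometric measure theory: a beginner's guide}, 4th ed., Academic Press, 2009.

\bibitem{NPST1} M. Novaga, E. Paolini, E. Stepanov, V.~M. Tortorelli, Isoperimetric clusters in homogeneous spaces via concentration compactness, \emph{J. Geom. Anal.} 32 (2022); arXiv:2112.08170.

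\bibitem{NPST2} M. Novaga, E. Paolini, E. Stepanov, V.~M. Tortorelli, Isoperimetric planar clusters with infinitely many regions, \emph{Netw. Heterog. Media} 18 (2023), 1226--1235.

\bibitem{Resende} R. Resende, On clusters and the multi-isoperimetric profile in Riemannian manifolds with bounded geometry, arXiv:2006.14929.

\bibitem{Stein} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
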